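# Percolation determines every $L^q$-compression exponent, $1\le q\le 2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Recke characterized the $L^1$-compression exponent of a graph by the decay of connectivity in bond percolations with large marginals. We extend this to every $L^q$-compression exponent with $1\le q\le2$, including Hilbert compression, and to embeddings that are equivariant under an arbitrary group of automorphisms. For $q>1$ the percolations live on the powers of the graph. The case $q=1$ answers their question on equivariant compression. We also show that coarse embeddability and Hilbert compression are detected on the powers at any one fixed edge density. Finally, we disprove the "missing implication" of Cornulier, Stalder and Valette.

## 1. Introduction

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph with metric $d$, and $\Gamma$ is any subgroup of $\operatorname{Aut}(G)$. A map $f$ from $V$ to a real $L^q$-space is *equivariant* if $\Gamma$ acts on that space by affine isometries and $f(\gamma v)=\gamma f(v)$.

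Let $\alpha_q^\Gamma(G)$ be the supremum of those $\alpha\in[0,1]$ for which some equivariant Lipschitz map satisfies $\|f(u)-f(v)\|_q\ge c\,d(u,v)^\alpha$ for all $u\ne v$, with $c>0$. For trivial $\Gamma$ this is the usual $L^q$-compression exponent. For a group acting on its Cayley graph it is the equivariant exponent [GK, NP].

A *percolation* is a random set of open edges. Its *marginals* are the probabilities that individual edges are open. Its *two-point function* $\tau(x,y)$ is the probability that an open path joins $x$ to $y$.

### Previous results

The best results I know of are due to Mukherjee and Recke.

1. The graph $G$ embeds coarsely into Hilbert space if and only if it has percolations with marginals arbitrarily close to $1$ and $\tau$ vanishing uniformly at infinity [MR1, Theorem 1.1]. The invariant version characterizes the Haagerup property [MR2].

2. For trivial $\Gamma$, the exponent $\alpha_1^\Gamma(G)$ is the supremum of those $\alpha$ for which there are a constant $C$ and percolations, with marginals arbitrarily close to $1$, satisfying
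$$e^{-\beta d(u,v)}\le\tau(u,v)\le e^{-\gamma d(u,v)^\alpha}\qquad(u\neq v),\qquad 0<\beta\le C\gamma. \tag{1}$$
This is [MR1, Theorem 1.3].

3. For a non-amenable group acting on its Cayley graph, invariant percolations satisfying (1) were only known to give $\alpha_1^\Gamma\ge\alpha/2$. Whether they give $\alpha_1^\Gamma\ge\alpha$ is stated as open in [MR1, §5(B)].

4. For $1<q\le2$, the comparisons in [MR1, Remark 10 and §5(B)] lose a factor $2$ in the exponent. In the equivariant case they lose it in both directions.

### New results

Let $G^N$ be the strong power of $G$: distinct $x,y\in V^N$ are adjacent if $d(x_i,y_i)\le1$ for all $i$. The group $\Gamma^N$ acts on it. Put
$$d_q(x,y)=\Big(\sum_i d(x_i,y_i)^q\Big)^{1/q}.$$
An edge that changes $m$ coordinates thus has $d_q$-length $m^{1/q}$.

**Theorem A.** *Let $1\le q\le2$. Then $\alpha_q^\Gamma(G)$ is the supremum of those $\alpha\in[0,1]$ for which there is $c>0$ with the following property. For every $N\geq 1$ and $p\in(0,1)$, some $\Gamma^N$-invariant percolation on $G^N$ satisfies*
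$$\mathbb P[xy\text{ is open}]\ge p^{\,d_q(x,y)}\ \text{ for all edges }xy,\qquad \tau(x,y)\le p^{\,c\,d_q(x,y)^\alpha}\ \text{ for all }x\ne y.$$
*For $q=1$ it suffices to take $N=1$. Moreover, condition (1) for $\Gamma$-invariant percolations on $G$ characterizes $\alpha_1^\Gamma(G)$.*

Result 2 is the case where $q=1$ and $\Gamma$ is trivial. The range of $q$ is optimal, since the statement fails for every $q>2$ (Remark 5).

Theorem A follows from a statement about compression functions. Let $\rho:\{0,1,2,\dots\}\to[0,\infty)$ satisfy $\rho(0)=0$, and put $\rho_q(x,y)=\big(\sum_i\rho(d(x_i,y_i))^q\big)^{1/q}$. Consider two properties.

* $\mathrm{Emb}_q(\rho)$: there is an equivariant $1$-Lipschitz map $f:V\to L^q$ with $\|f(u)-f(v)\|_q\ge\rho(d(u,v))$.
* $\mathrm{Perc}_q(\rho)$: for all $N$ and $p\in(0,1)$, some $\Gamma^N$-invariant percolation on $G^N$ has $\mathbb P[xy\text{ is open}]\ge p^{d_q(x,y)}$ on edges and $\tau(x,y)\le p^{\rho_q(x,y)}$ for all $x,y$.

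**Theorem B.**

(a) *For $1\le q\le2$, $\mathrm{Emb}_q(\rho)$ implies $\mathrm{Perc}_q(\rho)$.*

(b) *For $q=1$ and $q=2$ the two properties are equivalent, with the same $\rho$. For $q=1$ only $N=1$ is needed.*

(c) *For $1<q\le2$, $\mathrm{Perc}_q(\rho)$ implies $\mathrm{Emb}_q\big(c_q\,\rho/\log^3(e+\rho)\big)$, where $c_q>0$ depends only on $q$. Here the bound on $\tau$ is needed only for pairs that differ in one coordinate.*

I do not know whether the logarithm can be removed for $1<q<2$. It does not affect exponents.

In the Hilbert case the marginals need not tend to $1$.

**Theorem C.** *Fix $0<s<p<1$. Let $\xi(N)\le\infty$ be the least $R\ge1$ such that some $\Gamma^N$-invariant percolation on $G^N$ has all marginals at least $p$, and has $\tau(x,y)\le s$ whenever $\max_i d(x_i,y_i)\ge R$. Then $G$ has an equivariant coarse embedding into Hilbert space if and only if $\xi(N)<\infty$ for all $N$. Moreover, with $\sup\emptyset=0$,*
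$$\alpha_2^\Gamma(G)=\sup\big\{\alpha\in(0,1]:\ \xi(N)=O(N^{1/(2\alpha)})\big\}.$$

Mukherjee and Recke observed that their question would be answered if every invariant $L^1$-embeddable kernel came from an equivariant map to $L^1$. That implication was left open in [CSV, Remark 2.9], where free groups are singled out. Our proof avoids it, and it is in fact false.

**Theorem D.** *The free group of rank $7$ has a left-invariant pseudometric that embeds isometrically into $L^1$, but not equivariantly for any affine isometric action on an $L^1$-space.*

### Sources of the ideas

The Poisson construction in Section 3 is that of [MR1, MR2]. Colouring clusters at random is classical; see [H].

Passing to powers is suggested by Kalton's theorem that, for $1\le q<2$, a Banach space $X$ embeds into $L^q$ if and only if $\ell^q(X)$ embeds into $L^0$ [K]. It is also suggested by the direct-sum theorem of Andoni, Jayram and Pătraşcu [AJP]. For trivial $\Gamma$, the single-scale step in Theorem C is close to the consequence of [AJP] drawn in [AKR], although the proof here is different.

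Lemma 8 is a discrete $\ell^q$ analogue of the Buser-type inequalities in [L, M].

## 2. Preliminaries

Call a pseudometric on $V$ a *$q$-metric* if it equals $\|f(u)-f(v)\|_q$ for some equivariant $f$. By the GNS construction, the $2$-metrics are exactly the square roots of the invariant conditionally negative definite kernels.

**Lemma 1.** *The discrete metric $\mathbf 1_{u\ne v}$ is a $q$-metric. So is $(\mathbb E|\phi(u)-\phi(v)|^q)^{1/q}$, for any random function $\phi:V\to[-1,1]$ with $\Gamma$-invariant law. The $q$-metrics are closed under positive multiples, finite $\ell^q$-sums and finite-valued pointwise limits.*

*Proof.* For the first claim use $v\mapsto2^{-1/q}\delta_v\in\ell^q(V)$. For the second, let $\Gamma$ act on $L^q$ of the law of $\phi$ and use the coordinate functions. Multiples and finite sums are clear.

Suppose that $k_n\to k$, and realize $k_n$ by $f_n$. Translate so that $f_n(o)=0$ for a fixed $o\in V$. For each $\gamma$, the numbers $\|\gamma\cdot0\|=k_n(\gamma o,o)$ are bounded in $n$. The actions therefore induce an affine isometric action on the Banach ultraproduct, which is again an $L^q$-space [DK]. The map $v\mapsto(f_n(v))_n$ is equivariant and realizes $k$. ∎

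Given a percolation, give its clusters independent uniform signs, and let $\sigma(x)$ be the sign of the cluster of $x$. The law of $\sigma$ has every invariance that the percolation has, and
$$\mathbb E\,\sigma(x)\sigma(y)=\tau(x,y),\qquad \mathbb E|\sigma(x)-\sigma(y)|=1-\tau(x,y). \tag{2}$$
In particular, $\tau$ is positive definite.

For points $x,y$ of a set $X$, let $W(x,y)$ be the family of subsets of $X$ containing exactly one of them. We use the following result [CSV, Proposition 2.8, (iv)⇒(iii)], which rests on [CDH].

**Fact W.** *Let a group act on a countable set $X$, and let $F:X\to L^1$ be equivariant. Then there is an invariant Borel measure $m$ on $2^X$ with $m(W(x,y))=\|F(x)-F(y)\|_1$ for all $x,y$.*

For a finitely supported measure $\mu$ we write $\mu(k)=\int k\,d\mu$. If $\mu$ is a symmetric measure on $V\times V$, then $\bar\mu$ denotes its marginal. If $\theta$ is a measure on $V$, then $\operatorname{diag}\theta$ is its image on the diagonal of $V\times V$.

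## 3. From embeddings to percolations

*Proof of Theorem B(a).* Let $f$ witness $\mathrm{Emb}_q(\rho)$. The map $F(x)=(f(x_1),\dots,f(x_N))$ into the $\ell^q$-sum is $\Gamma^N$-equivariant. The kernel $D(x,y)=\|F(x)-F(y)\|_q$ satisfies $\rho_q\le D\le d_q$.

We first find an invariant measure $m$ on the subsets of $V^N$ with $m(W(x,y))=D(x,y)$. For $q=1$ this is Fact W.

For $1<q\le2$, the function $e^{-\|\cdot\|_q^q}$ is positive definite on $L^q$ [BDK]. So there is a process $Z$ on $V^N$ such that, for finitely supported real $(a_x)$,
$$\mathbb E\exp\Big(i\sum_x a_xZ(x)\Big)=\exp\Big(-\Big\|\sum_x a_xF(x)\Big\|_q^q\Big).$$
Taking $\sum a_x=0$ shows that the law of the increments of $Z$ is $\Gamma^N$-invariant. Since $q>1$, we have $\mathbb E|Z(x)-Z(y)|=cD(x,y)$ for a constant $c\in(0,\infty)$.

Let $m$ be the image of $c^{-1}\mathbb P\otimes dt$ under $(Z,t)\mapsto\{x:Z(x)>t\}$. Then $m(W(x,y))=D(x,y)$. By translation invariance of Lebesgue measure, $m$ depends only on the law of the increments. Hence it is invariant.

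After discarding $\emptyset$ and $V^N$, the measure $m$ is $\sigma$-finite. Take a Poisson process of intensity $\log(1/p)\,m$, and close an edge when some set of the process separates its endpoints. An edge $xy$ is then open with probability $p^{D(x,y)}\ge p^{d_q(x,y)}$. A set separating $x$ from $y$ closes an edge on every path between them, so $\tau(x,y)\le p^{D(x,y)}\le p^{\rho_q(x,y)}$. ∎

When $N=1$, the sets that cut a fixed geodesic from $u$ to $v$ have measure at most $d(u,v)$. So this percolation also satisfies
$$\tau(u,v)\ge p^{d(u,v)}. \tag{3}$$

## 4. The case $q=1$

**Proposition 2.** *Let $\beta_n>0$ tend to $0$. Suppose that $\Gamma$-invariant percolations on $G$ satisfy $\tau_n\ge e^{-\beta_n}$ on adjacent pairs and $\tau_n(u,v)\le e^{-\beta_n\rho(d(u,v))}$ on all pairs. Then $\mathrm{Emb}_1(\rho)$ holds.*

*Proof.* By (2) and Lemma 1, $k_n=(1-\tau_n)/\beta_n$ is a $1$-metric. It is at most $1$ on edges, so $k_n\le d$. A subsequence therefore converges pointwise to a $1$-metric $k\le d$. Since $k_n\ge(1-e^{-\beta_n\rho(d)})/\beta_n$, we get $k\ge\rho(d)$. ∎

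This proves Theorem B(b) for $q=1$.

It also proves the last assertion of Theorem A. If (1) holds along invariant percolations whose marginals tend to $1$, then $\gamma_n\to0$. Proposition 2 applies with $C\gamma_n$ in place of $\beta_n$ and $\rho(t)=t^\alpha/C$ for $t\geq1$. The converse follows from Theorem B(a) and (3).

**Remark 3.** For $q>1$, [MR1] considers the variant $e^{-\beta d^q}\le\tau\le e^{-\gamma d^{q\alpha}}$ of (1) on $G$ itself. The same argument shows that the supremum of such $\alpha$ is exactly $\alpha_1^\Gamma(G)/q$. On $\mathbb Z$ this equals $1/q$, whereas the $L^q$-compression exponent is $1$. So that variant does not characterize $L^q$-compression.

## 5. The Hilbert case

Let $\mathcal K$ be the cone of invariant conditionally negative definite kernels on $V$. Positive definite kernels are taken to be real and symmetric. We identify $(V\times V)^N$ with $V^N\times V^N$.

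**Lemma 4.** *Let $r:V\times V\to[0,\infty)$ be symmetric and vanish on the diagonal. Suppose that no $k\in\mathcal K$ satisfies both $k\le1$ on edges and $k\ge r$. Then there are finitely supported probability measures $Q_0,Q_1$ on $V\times V$ such that:*

1. *$Q_0$ gives mass $\frac12$ to the diagonal and mass $\frac12$ to adjacent pairs;*
2. *$Q_1(r)>\frac12$;*
3. *$Q_1^{\otimes N}(\Phi)\ge Q_0^{\otimes N}(\Phi)$ for every $N$ and every $\Gamma^N$-invariant positive definite kernel $\Phi$ on $V^N$.*

*Proof.* There are a ball $F$ and $\eta>0$ such that no $k\in\mathcal K$ satisfies the constraints within $F$ up to error $\eta$. Otherwise, take approximate solutions on growing balls with errors tending to $0$. They are pointwise bounded, because $\sqrt k$ is a pseudometric, and a subsequential limit would be an exact solution.

Let $E_F$ be the set of adjacent pairs in $F$. The point $(1,-r)\in\mathbb R^{E_F}\times\mathbb R^{F\times F}$ thus lies outside the closure of the convex cone
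$$\{(k|_{E_F}+a,\,-k|_{F\times F}+b):\ k\in\mathcal K,\ a,b\ge0\}.$$
Separation gives nonnegative measures $\mu$ on $E_F$ and $w$ on $F\times F$ with
$$w(k)\le\mu(k)\quad(k\in\mathcal K),\qquad w(r)>\mu(1). \tag{4}$$
We may assume that both are symmetric and that $w$ vanishes on the diagonal. Testing with $k=\mathbf 1_{u\ne v}$ shows that $\mu\ne0$, so we normalize $\mu(1)=1$.

For an orbit $O\subset V$, the kernel $\|\mathbf 1_O(u)\delta_u-\mathbf 1_O(v)\delta_v\|_2^2$ lies in $\mathcal K$. So (4) gives $\bar w(O)\le\bar\mu(O)$. Choose a finitely supported measure $\theta\ge0$ with $\theta(O)=\bar\mu(O)-\bar w(O)$ for every orbit $O$, and set
$$Q_0=\tfrac12(\mu+\operatorname{diag}\bar\mu),\qquad Q_1=\tfrac12\big(w+\operatorname{diag}(\bar\mu+\theta)\big).$$
These are probability measures satisfying 1 and 2.

Call a finitely supported symmetric signed measure on $V\times V$ *admissible* if it is nonnegative on every invariant positive definite kernel $\phi$. For such $\phi$, put $k_\pm(u,v)=\phi(u,u)+\phi(v,v)\pm2\phi(u,v)$. Then $k_+\ge0$ and $k_-\in\mathcal K$. Since $\phi(u,u)$ is constant on orbits,
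$$4Q_0(\phi)=\mu(k_+)\ge0,\qquad 4(Q_1-Q_0)(\phi)=\mu(k_-)-w(k_-)\ge0.$$
So $Q_0$ and $Q_1-Q_0$ are admissible.

Now let $Q$ be admissible and let $\Phi$ be as in 3. The kernel
$$\Phi'(y,y')=\sum_{u,v}Q(u,v)\,\Phi\big((u,y),(v,y')\big)$$
on $V^{N-1}$ is symmetric and $\Gamma^{N-1}$-invariant. It is also positive definite. Indeed, $\sum c_yc_{y'}\Phi'(y,y')=Q(\phi_c)$, where
$$\phi_c(u,v)=\sum_{y,y'} c_yc_{y'}\Phi\big((u,y),(v,y')\big)$$
is invariant and positive definite.

By induction, any tensor product of $N$ admissible measures is nonnegative on $\Phi$. Expanding $\big(Q_0+(Q_1-Q_0)\big)^{\otimes N}$ proves 3. ∎

*Proof of Theorem B(b) for $q=2$.* Suppose that $\mathrm{Perc}_2(\rho)$ holds and $\mathrm{Emb}_2(\rho)$ fails. Apply Lemma 4 with $r=\rho(d)^2$. Let $\tau_N$ be the two-point function on $G^N$ for $p=e^{-1/\sqrt N}$.

Under $Q_0^{\otimes N}$ the points $x,y$ are equal or adjacent. So $\tau_N(x,y)\ge e^{-\sqrt{m/N}}$, where $m$ is binomial with parameters $N$ and $\frac12$. For all $x,y$ we also have
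$$\tau_N(x,y)\le\exp\Big(-\sqrt{\tfrac1N\textstyle\sum_i r(x_i,y_i)}\Big).$$
Property 3 and the law of large numbers give $e^{-\sqrt{Q_1(r)}}\ge e^{-\sqrt{1/2}}$. This contradicts property 2. ∎

*Proof of Theorem C.* After scaling, an equivariant coarse embedding gives $\mathrm{Emb}_2(\rho)$ with $\rho$ nondecreasing and unbounded. Apply Theorem B(a) with parameter $p^{1/\sqrt N}$. All marginals are at least $p$, and $\tau(x,y)\le p^{\rho(R)/\sqrt N}$ when $\max_i d(x_i,y_i)\ge R$. Thus $\xi(N)<\infty$. If $\rho(t)=ct^\alpha$ with $\alpha>0$, this gives $\xi(N)=O(N^{1/(2\alpha)})$.

Conversely, let $R=\xi(N)<\infty$ and put $\ell=\log\frac1{p-s}$. We claim that some $k_N\in\mathcal K$ satisfies
$$k_N\le1\ \text{ on edges},\qquad k_N(u,v)\ge\frac N{2\ell}\ \text{ whenever }d(u,v)\ge\xi(N). \tag{5}$$
If not, apply Lemma 4 with $r=\frac N{2\ell}\mathbf 1_{d\ge R}$. Then $t:=Q_1(d\ge R)>\ell/N$, and the percolation defining $\xi(N)$ gives the contradiction
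$$p\le Q_0^{\otimes N}(\tau)\le Q_1^{\otimes N}(\tau)\le s+(1-t)^N<s+e^{-\ell}=p.$$

If every $\xi(N)$ is finite, put $k=\mathbf 1_{u\ne v}+\sum_{j\ge1}j^{-2}k_{2^j}$. This kernel lies in $\mathcal K$ and is bounded on edges. It is at least $2^j/(2\ell j^2)$ at distances at least $\xi(2^j)$. So $\sqrt k$ defines an equivariant coarse embedding.

If $\xi(N)=O(N^{1/(2\alpha)})$, then $k\ge c\,d^{2\alpha}/\log^2(e+d)$ for some $c>0$. Hence $\alpha_2^\Gamma(G)\ge\alpha$. ∎

**Remark 5.** Since $k_N\le d^2$, (5) forces $\xi(N)\ge\sqrt{N/(2\ell)}$. Suppose the percolations in Theorem A exist for some $q>2$ and $\alpha>0$. Using the parameter $p^{N^{-1/q}}$ gives $\xi(N)=O(N^{1/(q\alpha)})$, so $\alpha\le2/q$. Theorem A therefore fails on $\mathbb Z$ for every $q>2$.

## 6. The case $1<q\le2$

The coloured percolation $\sigma$ has small increments in $L^1$. We smooth it in two steps to obtain a nearby function whose increments are almost as small in $L^q$. We then restrict that function to one coordinate.

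### 6.1 Fields on the powers

Fix a symmetric, finitely supported probability measure $\kappa$ on pairs $(u,v)$ with $d(u,v)\le1$. Let $\pi=\bar\kappa$, and let $U\subset V$ be the union of the orbits that meet the support of $\pi$. For $u,v\in U$ put
$$P(u,v)=\frac{\kappa(\Gamma\cdot(u,v))}{\pi(\Gamma u)\,|\Gamma_u v|},$$
where $\Gamma_u$ is the stabilizer of $u$. Its orbits are finite because $G$ is connected and locally finite. Then $P$ is an invariant Markov kernel on $U$ whose steps have length at most $1$.

Let $(X_i,Y_i)$, $1\le i\le N$, be independent pairs with $X_i\sim\pi$ and $Y_i\sim P(X_i,\cdot)$. By construction,
$$\mathbb P[(X_i,Y_i)\in O]=\kappa(O)\quad\text{for every $\Gamma$-orbit $O$ of pairs.} \tag{6}$$

Let $\Gamma^N$ act on a probability space $\Omega$, preserving the measure, and let $\omega\in\Omega$ be independent of $(X,Y)$. A *field* is a family $(g(x))_{x\in U^N}$ of square-integrable random variables on $\Omega$ such that $g(\gamma x)(\gamma\omega)=g(x)(\omega)$ almost surely, for each $\gamma$ and $x$. A field written without an argument is evaluated at $X$. Since $U^N$ has finitely many orbits, each of positive probability, the fields form a Hilbert space with squared norm $\mathbb E g^2$.

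Let $X^S$ be obtained from $X$ by replacing $X_i$ with $Y_i$ for $i\in S$. We abbreviate $X^{\{i\}}$ and $X^{\{i,j\}}$ to $X^i$ and $X^{ij}$.

**Swap rule.** *The joint law of the values of any fields at the points $X^S$ is unchanged when $X_i$ and $Y_i$ are exchanged.*

Indeed, given $(X,Y)$, this law depends only on the orbits of the pairs $(X_j,Y_j)$. The rule follows from their independence, (6) and the symmetry of $\kappa$.

Write $\partial_ig=g(X^i)-g(X)$, and let $x^{i\to v}$ be $x$ with its $i$th coordinate replaced by $v$. For a bounded field $g$, the local energy is the field
$$e_g(x)=\frac1N\sum_i\sum_vP(x_i,v)\,|g(x^{i\to v})-g(x)|^q.$$
For any field $g$ the same formula defines integrable random variables, and $e_g(X)=\frac1N\sum_i\mathbb E[\,|\partial_ig|^q\mid\omega,X]$.

No constant below depends on $G$, $\Gamma$, $\kappa$ or $\Omega$.

### 6.2 Linear smoothing

**Lemma 6.** *Let $0<a\le1/32$ and $N\ge2a^{-3}$. Let $\sigma$ be a field with $|\sigma|\le1$ and $\mathbb E|\sigma(x)-\sigma(y)|\le a\,d_q(x,y)$ for all adjacent $x,y\in U^N$. Then there is a field $f$ with $|f|\le1$ such that*
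$$\mathbb E|f-\sigma|\le\tfrac1{32},\qquad \mathbb E\big[e_f^{1/q}\big]\le Ca\log^2(1/a),$$
*where $C$ is an absolute constant.*

*Proof.* Put $L=\log(1/a)$. Let $T\geq1$ be the largest power of $2$ with $aT^{1/q}\le1/32$. Then $T^{-1/q}\le64a$ and $T\le a^{-2}$. In particular $2T/N\le a$.

Fix $x\in U^N$. A *random move* at $x$ is a pair $z=(i,v)$ chosen with probability $P(x_i,v)/N$. It replaces $x_i$ by $v$. For a list of moves, let $x[\text{list}]$ be obtained by applying those moves whose coordinate occurs exactly once in the list. Deleting $t$ moves from a list changes this point in at most $t$ coordinates, each by at most one step.

Let $z_0,\dots,z_T$ be independent random moves at $x$. Write $\mathbf E$ and $\mathbf P$ for expectation and probability over the moves alone, with $\omega$ fixed. Put
$$S_k=\sigma(x[z_k,\dots,z_T]),\qquad f(x)=\mathbf E S_1.$$
This defines a field with $|f|\le1$ and $\mathbb E|f(x)-\sigma(x)|\le aT^{1/q}\le1/32$.

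Let $h(z)=f(x[z])-f(x)$, so that $e_f(x)=\mathbf E|h(z_0)|^q$. Random moves at $x$ and at $x[z_0]$ can be coupled to agree unless they use the coordinate of $z_0$. Among $T$ moves this happens with probability at most $T/N$. Hence
$$\big|h(z_0)-\mathbf E[S_0-S_1\mid z_0]\big|\le2T/N\le a. \tag{7}$$

Fix $\omega$ and an integer $1\le t\le T$. Let $w$ be any function of a move with $|w|\le t$ and $\mathbf E|w(z_0)|\le1$. The variable
$$n=\frac1t\sum_{k=0}^{t-1}|w(z_k)|$$
is a sum of independent $[0,1]$-valued variables with total mean at most $1$. So $\mathbf Ee^n\le e^{e-1}<6$.

The difference $S_0-S_t$ is symmetric in $z_0,\dots,z_{t-1}$, and $n\le L+e^{n-L}$. Therefore
$$\mathbf E\,w(z_0)(S_0-S_t)\le\mathbf E\,n|S_0-S_t|\le L\,\mathbf E|S_0-S_t|+12a.$$
The difference $S_t-S_1$ is independent of $z_0$. Together with (7), this gives
$$\mathbf E\,w(z_0)h(z_0)\le M_t:=L\,\mathbf E|S_0-S_t|+\mathbf E|S_1-S_t|+13a. \tag{8}$$
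The bound $M_t$ depends on $\omega$ but not on $w$. By the hypothesis on $\sigma$, it satisfies $\mathbb EM_t\le(L+14)\,a\,t^{1/q}$.

The set of moves $B=\{|h|>M_t\}$ has $\mathbf P(B)<1/t$. Otherwise $w=\operatorname{sgn}(h)\mathbf 1_B/\mathbf P(B)$ would violate (8). So the decreasing rearrangement of $|h|$ on $(0,1)$ is at most $M_t$ on $[1/t,1)$. It is at most $2$ everywhere.

Split $(0,1)$ into $(0,1/T)$ and the dyadic intervals $[1/t,2/t)$. We obtain
$$e_f(x)^{1/q}\le2T^{-1/q}+\sum_{t=2,4,\dots,T}t^{-1/q}M_t.$$
The expectation of the right side is at most $128a+(L+14)\,a\log_2T\le CaL^2$. ∎

### 6.3 Nonlinear smoothing

Lemma 6 controls $\mathbb E[e_f^{1/q}]$, whereas we need $(\mathbb Ee_f)^{1/q}$. The latter can be much larger if the energy concentrates on a rare event. We remove this concentration by solving a variational problem.

Put $\psi(t)=|t|^{q-1}\operatorname{sgn}t$. Since $\psi$ is increasing,
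$$B(r,s,z):=\big(\psi(r+z)-\psi(r)\big)\big(\psi(s+z)-\psi(s)\big)\ge0.$$

**Lemma 7.** *Let $0<\varepsilon<1$ and $C_\varepsilon=16/((q-1)^2\varepsilon)$. For $|r|\le2$ and all real $s,z$,*
$$|s|^{q-1}\big(|r|^q-|r+z|^q\big)_+\le\varepsilon|rs|^q+C_\varepsilon B(r,s,z).$$

*Proof.* Let $t=\min(|r|,|z|)$. The left side is at most $2|rs|^{q-1}t$, which suffices if $2t\le\varepsilon|rs|$.

Otherwise $t>0$ and $|rs|<2t/\varepsilon$. The left side is then at most $2(8/\varepsilon)^{q-1}t^q$. Also,
$$(|r|+t)(|s|+t)\le2|rs|+4t\le8t/\varepsilon.$$
Replacing $z$ by $t\operatorname{sgn}z$ does not increase $B$, and $\psi'(y)=(q-1)|y|^{q-2}$. Since $q\le2$, it follows that
$$B(r,s,z)\ge(q-1)^2t^2\big((|r|+t)(|s|+t)\big)^{q-2}\ge(q-1)^2(8/\varepsilon)^{q-2}t^q.$$
Comparing the two bounds proves the lemma. ∎

**Lemma 8.** *Let $\delta,b>0$, and let $N$ be sufficiently large in terms of $q,\delta,b$. Let $f$ be a field with $|f|\le1$ and $\mathbb E[e_f^{1/q}]\le b$. Then there is a field $g$ with*
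$$|g|\le1,\qquad\mathbb E(f-g)^2\le\delta,\qquad\mathbb Ee_g\le C(q,\delta)\,b^q.$$

*Proof.* **Step 1: the minimizer.** For a parameter $\lambda>0$ chosen below, let $g$ minimize
$$\frac1{2q}\,\mathbb Ee_g+\frac\lambda2\,\mathbb E(g-f)^2$$
over all fields. The functional is convex and coercive. It is continuous because $q\le2$, so a minimizer exists. Truncation to $[-1,1]$ increases neither term, so we may take $|g|\le1$.

Write $e=e_g$. Comparison with the zero field gives
$$\mathbb Ee\le2\lambda,\qquad\mathbb E(g-f)^2\le1. \tag{9}$$
Put $J_i=\psi(\partial_ig)$. The first variation and the swap rule give, for every bounded field $h$,
$$\lambda\,\mathbb E(f-g)h=\frac1{2N}\sum_i\mathbb E\,J_i\,\partial_ih=-\frac1N\sum_i\mathbb E\,J_i\,h. \tag{10}$$
Each $\bar J_i=\mathbb E[J_i\mid\omega,X]$ is a bounded field evaluated at $X$. Hence $\frac1N\sum_i\bar J_i=\lambda(g-f)$.

**Step 2: a Bochner inequality.** For $i\ne j$ put
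$$r=\partial_ig,\qquad s=\partial_jg,\qquad z=g(X^{ij})-g(X^i)-g(X^j)+g(X),\qquad B_{ij}=B(r,s,z).$$
Swapping coordinate $i$ sends $(r,s)$ to $(-r,s+z)$. Swapping $j$ sends it to $(r+z,-s)$, and swapping both sends it to $(-r-z,-s-z)$. Since $\psi$ is odd, expanding $B_{ij}$ gives $\mathbb EB_{ij}=4\,\mathbb EJ_iJ_j$.

Given $(\omega,X)$, the variables $J_i$ and $J_j$ are independent. Therefore
$$\frac1{N^2}\sum_{i\ne j}\mathbb EB_{ij}=\frac4{N^2}\sum_{i\ne j}\mathbb E\bar J_i\bar J_j\le4\,\mathbb E\Big(\frac1N\sum_i\bar J_i\Big)^2\le4\lambda^2. \tag{11}$$

**Step 3: cutting off large energy.** Let $H=K\lambda$, with $K$ chosen below, and consider the field $\chi=(1-e/H)_+$.

The increment $\partial_j((f-g)\chi)$ differs from $\min(\chi(X),\chi(X^j))\,\partial_j(f-g)$ by at most $2|\partial_j\chi|$. Also $J_j\,\partial_jg\ge0$. So (10) with $h=(f-g)\chi$ yields
$$\lambda\,\mathbb E(f-g)^2\chi\le\frac1{2N}\sum_j\mathbb E\,\chi|J_j||\partial_jf|+\frac1N\sum_j\mathbb E|J_j||\partial_j\chi|=:I_1+I_2. \tag{12}$$
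By Hölder's inequality, conditionally on $(\omega,X)$,
$$I_1\le\tfrac12\,\mathbb E\big[\chi\,e^{1-1/q}e_f^{1/q}\big]\le\tfrac12H^{1-1/q}\,b. \tag{13}$$

By the swap rule, $I_2=\frac2N\sum_j\mathbb E|J_j|(\partial_j\chi)_+$. Considering separately the cases $e(X)\le H$ and $e(X)>H$ shows that
$$(\partial_j\chi)_+\le\frac{(e(X)-e(X^j))_+}{\max(e(X),H)}.$$
Coordinate $j$ contributes at most $4/N$ to $e(X)$. With $r,z$ as in Step 2, it follows that
$$(e(X)-e(X^j))_+\le\frac4N+\frac1N\sum_{i\ne j}\mathbb E\big[(|r|^q-|r+z|^q)_+\mid\omega,X,Y_j\big].$$
Multiply by $|J_j|=|s|^{q-1}\le2$ and apply Lemma 7. This gives
$$I_2\le\frac{16}{NH}+\frac2{N^2}\sum_{i\ne j}\mathbb E\,\frac{\varepsilon|\partial_ig|^q|\partial_jg|^q+C_\varepsilon B_{ij}}{\max(e,H)}.$$
Given $(\omega,X)$, the expectation of $N^{-2}\sum_{i\ne j}|\partial_ig|^q|\partial_jg|^q$ is at most $e^2$. Using $B_{ij}\ge0$, (9) and (11), we obtain
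$$I_2\le\frac{16}{NH}+4\varepsilon\lambda+\frac{8C_\varepsilon\lambda^2}H. \tag{14}$$

**Step 4: the parameters.** By (9), $\mathbb E(f-g)^2(1-\chi)\le4\,\mathbb Ee/H\le8/K$. Combining this with (12)–(14) gives
$$\mathbb E(f-g)^2\le4\varepsilon+\frac{8+8C_\varepsilon}K+\frac{K^{1-1/q}\,b}{2\lambda^{1/q}}+\frac{16}{NK\lambda^2}.$$
Make each of the four terms at most $\delta/4$, in order. First choose $\varepsilon$, and then $K$, depending only on $q$ and $\delta$. Next take $\lambda=C'(q,\delta)\,b^q$. Finally take $N$ large. The energy bound follows from (9). ∎

### 6.4 Proofs of Theorems B(c) and A

Assume the hypothesis of Theorem B(c). Fix $0<a\le1/32$, and call a pair $(u,v)$ *far* if $\rho(d(u,v))\ge1/a$. Put $\beta=C_q\,a\log^2(1/a)$, with $C_q$ sufficiently large.

**Claim.** *There is a random function $\phi:V\to[-1,1]$ with $\Gamma$-invariant law such that*
$$\mathbb E|\phi(u)-\phi(v)|^q\le\beta^q\ \text{ on edges},\qquad\mathbb E|\phi(u)-\phi(v)|\ge\tfrac14\ \text{ on far pairs}. \tag{15}$$

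*Proof.* If there are no far pairs, take $\phi=0$. Otherwise, let $\mu$ and $\nu$ be symmetric, finitely supported probability measures on adjacent pairs and on far pairs, respectively. We first satisfy the two inequalities on average over $\mu$ and $\nu$.

Use Section 6.1 with $\kappa=\frac12(\mu+\operatorname{diag}\bar\nu)$, so that $\pi=\frac12(\bar\mu+\bar\nu)$. Take $N$ large. Let $\sigma$ be the colouring of the percolation on $G^N$ with parameter $p=e^{-a}$, realized on $\Omega=\{\pm1\}^{V^N}$. By (2), on edges,
$$\mathbb E|\sigma(x)-\sigma(y)|\le1-e^{-a\,d_q(x,y)}\le a\,d_q(x,y).$$
Apply Lemma 6, and then Lemma 8 with $\delta=2^{-10}$. We obtain a field $g$ with
$$|g|\le1,\qquad\mathbb E|g-\sigma|\le\tfrac1{16},\qquad\mathbb Ee_g\le\beta^q/2.$$

Let $I$ be an independent uniform index in $\{1,\dots,N\}$. Put $\phi(v)=g(X^{I\to v})$ for $v\in U$, and $\phi(v)=0$ otherwise. Invariance under the $I$th factor of $\Gamma^N$ shows that the law of $\phi$ is $\Gamma$-invariant. By (6),
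$$\sum_{u,v}\mu(u,v)\,\mathbb E|\phi(u)-\phi(v)|^q=2\,\mathbb Ee_g\le\beta^q.$$
For a far pair, (2) gives $\mathbb E|\sigma(X^{I\to u})-\sigma(X^{I\to v})|\ge1-e^{-1}\ge\frac12$. Since $\bar\nu\le2\pi$,
$$\sum_{u,v}\nu(u,v)\,\mathbb E|\phi(u)-\phi(v)|\ge\tfrac12-4\,\mathbb E|g-\sigma|\ge\tfrac14.$$

It remains to remove the averages. The invariant probability measures on $[-1,1]^V$ form a compact convex set $\mathcal M$. Each constraint in (15) says that a continuous affine function on $\mathcal M$ is nonnegative.

Suppose that finitely many of these constraints had no common solution. By separation, some nonnegative combination of the corresponding functions would be negative on all of $\mathcal M$. Take $\mu$ and $\nu$ proportional to the symmetrized coefficients of the two kinds, choosing either arbitrarily if its coefficients all vanish. This contradicts the averaged statement. So every finite family of constraints has a solution, and compactness proves the claim. ∎

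*Proof of Theorem B(c).* Apply the claim with $a=2^{-j}$ for $j\ge5$. By Lemma 1 we get $q$-metrics $k_j$ with $k_j\le C_q2^{-j}j^2$ on edges, and $k_j\ge\frac14$ wherever $\rho(d)\ge2^j$. Define
$$k^q=\mathbf 1_{u\ne v}+\sum_{j\ge5}\big(2^jj^{-3}k_j\big)^q.$$
Since $\sum j^{-q}<\infty$, we have $k\le C_q'\,d$. By Lemma 1, $k$ is a $q$-metric.

If $2^j\le\rho(d(u,v))<2^{j+1}$ with $j\ge5$, then $k(u,v)\ge2^j/(4j^3)$. If $\rho(d(u,v))<32$ and $u\ne v$, then $k(u,v)\ge1$. Dividing $k$ by $C_q'$ proves the assertion. ∎

*Proof of Theorem A.* Let $\rho(t)=ct^\alpha$ for $t\ge1$. Since $\alpha\le1$, we have $\rho_q(x,y)\ge c\,d_q(x,y)^\alpha$ for $x\ne y$. Equality holds when $x$ and $y$ differ in one coordinate.

An embedding with compression $\rho$ therefore gives the required percolations, by Theorem B(a). Conversely, those percolations give $\alpha_q^\Gamma(G)\ge\alpha$, by Theorem B(b) if $q=1$ and by Theorem B(c) if $q>1$. The statement about (1) was proved in Section 4. ∎

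## 7. Proof of Theorem D

**An invariant $L^1$-kernel.** In this section, let $\Gamma$ be free on $a,b$, and let $T$ be its $4$-regular Cayley tree. Consider the $\Gamma$-set
$$X=\{o\}\sqcup V(T)\sqcup\{e_1,e_2:\ e\in E(T)\}.$$
Here $o$ is a fixed point, and $e_1,e_2$ are two copies of the edge $e$.

Orient $T$ towards an end, so that every vertex has one outgoing and three incoming edges. For each edge $e$, oriented from $u$ to $v$, form the three sets
$$\{v,e_1,e_2\},\qquad\{u,e_1\},\qquad\{u,e_2\}.$$
Let $A_x$ be the family of all these sets that contain $x$. Then
$$|A_o|=0,\quad|A_v|=5,\quad|A_{e_i}|=2,\quad|A_{e_1}\cap A_{e_2}|=1,\quad|A_v\cap A_{e_i}|=1\ \ (v\in e).$$
All other intersections $A_x\cap A_y$ with $x\neq y$ are empty. These numbers do not depend on the orientation. Hence $k(x,y)=|A_x\triangle A_y|$ is a $\Gamma$-invariant kernel that embeds isometrically into $\ell^1$.

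**It is not equivariant.** Suppose that $k$ is realized by an equivariant map to $L^1$. Take $m$ from Fact W and put $B_x=W(o,x)$. Since $B_x\triangle B_y=W(x,y)$, we get $m(B_x\cap B_y)=|A_x\cap A_y|$ for all $x,y$.

For $v\in e$ put $w(v,e)=m(B_v\cap B_{e_1}\cap B_{e_2})$. This function is $\Gamma$-invariant. If $e=\{u,v\}$, then $B_u\cap B_v$ is null, so $w(u,e)+w(v,e)\le1$. At the identity vertex $1$, invariance gives
$$\sum_{e\ni1}w(1,e)=\sum_{s\in\{a,b\}}\big(w(1,\{1,s\})+w(s,\{1,s\})\big)\le2.$$
The four sets $B_1\cap(B_{e_1}\cup B_{e_2})$ with $e\ni1$ are disjoint up to null sets, and they have measures $2-w(1,e)$. Thus $5=m(B_1)\ge8-2$, a contradiction.

**Passing to a free group.** The set $X$ has six orbits. Let $\Lambda=\Gamma*F(r_1,\dots,r_5)$, a free group of rank $7$. Put $r_0=1$ and $Y=\bigsqcup_{i=0}^5\Gamma r_i\subset\Lambda$. Pull $k$ back along a $\Gamma$-equivariant surjection $Y\to X$.

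Join each coset $\lambda\Gamma$ to all points of $\lambda Y$. The resulting graph on $\Lambda\sqcup\Lambda/\Gamma$ is a tree. Indeed, it is the Bass–Serre tree of the graph of groups with vertex groups $1$ and $\Gamma$, joined by six edges with trivial groups.

For $x\in\Lambda$, let $\operatorname{pr}(x)\in Y$ be the first step of the geodesic from the vertex $\Gamma$ to $x$. This map is $\Gamma$-equivariant, so we may define
$$\tilde k(x,y)=\sum_{\lambda\Gamma\in\Lambda/\Gamma}k\big(\operatorname{pr}(\lambda^{-1}x),\operatorname{pr}(\lambda^{-1}y)\big).$$
Only the cosets on the geodesic from $x$ to $y$ contribute. Hence $\tilde k$ is finite and left-invariant, embeds isometrically into $\ell^1$, and restricts to $k$ on $Y$.

A $\Lambda$-equivariant realization of $\tilde k$ in $L^1$ would restrict to a $\Gamma$-equivariant realization on $Y$. The fibres of $Y\to X$ have diameter zero, so this realization would factor through $X$. We have shown that to be impossible. ∎
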